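\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ACT}{\mathrm{ACT}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cSP}{\mathcal{SP}}

\title{A Short Proof of the Optimal Comparison Count\\ for Dual-Pivot Quicksort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Dual-pivot quicksort} splits its input into three parts around two
pivots. Its cost depends on the rule that decides which pivot an element
meets first. Aum\"uller and Dietzfelbinger proved that the best rule leads to
$1.8n\ln n+O(n)$ key comparisons on average, even if the ranks of the pivots
are known in advance, and they gave two algorithms that attain this bound. We
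give a short, self-contained proof of all of this. A bijection on triples of
integers shows that the best rule pays about $3/2$ comparisons per element in
a partitioning step. Classical quicksort is itself a dual-pivot algorithm, and
it pays $5/3$. The optimum is therefore nine tenths of $2n\ln n$, up to a
linear term. The proof solves no recurrence and uses no tail bounds, lattice
paths, or generating functions.
\end{abstract}

\section{Introduction}\label{sec:intro}

Classical quicksort~\cite{Hoare} sorts $n$ distinct keys in random order with
$2n\ln n+O(n)$ comparisons on average. Its dual-pivot variants pick two pivots
$p<q$, divide the other elements into \emph{small} ones (below $p$),
\emph{medium} ones (between the pivots), and \emph{large} ones (above $q$), and
sort the three groups recursively. Such variants drew attention when
Yaroslavskiy's algorithm entered the Java~7 library, and Wild and
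Nebel~\cite{WN} showed that a version of it needs only $1.9n\ln n+O(n)$
comparisons.

Aum\"uller and Dietzfelbinger~\cite{AD} determined how far this can be pushed.
Their main theorem has two parts.
\begin{itemize}
\item[(i)] Every dual-pivot algorithm makes at least $1.8n\ln n-O(n)$
comparisons on average. This remains true if it is told the numbers of small
and large elements before each partitioning step.
\item[(ii)] Two algorithms that have no such information, one based on
counting and one on sampling, make $1.8n\ln n+O(n)$ comparisons on average.
\end{itemize}
We prove (i) as Theorem~\ref{thm:lower} and (ii) as Theorem~\ref{thm:upper}.
These theorems also contain the finer statements of~\cite{AD}: a specific
informed strategy is exactly optimal, and counting comes within $O(\log n)$ of
it in a partitioning step.

The known proofs have two stages: they find the cost of one partitioning step,
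and then solve the dual-pivot recurrence. In~\cite{AD} the first stage rests on
martingale tail bounds and on an estimate for the zero-crossings of a random
walk. The second uses Hennequin's solution of the recurrence~\cite{Hennequin}
and Roura's Continuous Master Theorem~\cite{Roura}. Aum\"uller,
Dietzfelbinger, Heuberger, Krenn, and Prodinger~\cite{ADHKP1,ADHKP2} simplified
the first stage by recognizing a P\'olya urn. By counting zeros of lattice
paths and solving the recurrence with generating functions they obtained exact
formulas, and they proved that counting is optimal among strategies without
extra information. Neininger and Straub~\cite{NS}, in a study of swaps, work
directly in the urn. They evaluate double sums according to parity and insert
the result into a known closed-form solution of the recurrence. Holmgren et
al.~\cite{HIKLN} treat any fixed number of pivots, using Hoeffding's inequality
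and results on $m$-ary search trees. The papers~\cite{ADHKP1,ADHKP2,NS} are
closest to ours. We replace each of the two stages by one observation.

The first observation is that the recurrence need not be solved
(Section~\ref{sec:transfer}). Classical quicksort can be read as a dual-pivot
algorithm that pays $5/3$ comparisons per element and step. All dual-pivot
algorithms make the same average number of recursive calls of each length. So
one that pays $a$ comparisons per element costs $3a/5$ times as much as
classical quicksort, up to an error term. The error is easy to bound, because
the dual-pivot calls are among the classical calls.

The second observation is that the minimum of the numbers of small and large
elements has the same distribution as half the number of small elements,
rounded down (Section~\ref{sec:optimal}). A third of the elements are small on
average, so this minimum is about a sixth of them. Applied to the elements
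still to be classified, this gives the lower bound. Applied to those already
classified, it gives both upper bounds (Section~\ref{sec:algorithms}). In each
case $a=1+\frac13+\frac16=\frac32$, and $\frac35\cdot\frac32\cdot2=1.8$.

Several ingredients are borrowed. The model, the strategies, and the
step-by-step optimality of the informed strategy are from~\cite{AD}. The
uniform distribution of the group sizes in part of the input, and the
probabilities for the class of the next element, are the urn facts used
in~\cite{ADHKP1,ADHKP2,NS,Wild}. Iliopoulos and Penman~\cite{IP} found by
calculation that a fixed order of comparisons gives the same mean and variance
as classical quicksort, and simulating a multiway step by binary steps is a
familiar idea (see, e.g.,~\cite{Wild}). The count of classical calls in
Lemma~\ref{lem:classical} is the standard count of subtrees in a random binary
search tree~\cite{Devroye}. The statement of Theorem~\ref{thm:transfer} is
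in~\cite{AD}, and more general transfer theorems are in~\cite{CH,FK}. What we
contribute is the use of classical quicksort in place of a solution of the
recurrence, and the bijection that evaluates the partitioning cost. None of the
cited results is assumed below.

\section{Basic Setup for Counting Comparisons}\label{sec:setup}

The input $(a_1,\ldots,a_n)$ is a uniformly random permutation of
$\{1,\ldots,n\}$. Inputs of length at most~$1$ cost nothing. For $n\ge2$, one
comparison yields the pivots $p=\min(a_1,a_2)$ and $q=\max(a_1,a_2)$. (The
choice of $a_1$ and $a_n$ in~\cite{AD} is equivalent by symmetry.) Let $s$,
$m$, and $\ell$ be the numbers of small, medium, and large elements.

A \emph{strategy} repeatedly selects an unclassified element and a pivot,
compares the two, and compares the element with the other pivot if its class is
still open. Its choices may depend on the outcomes of all earlier comparisons
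of the step. An \emph{informed} strategy may use $s$ and $\ell$ as well. This
covers the classification trees of~\cite{AD}, including the setting with a
separate tree for each pair $(s,\ell)$. A dual-pivot algorithm consists of one
strategy, informed or not, for each length. We take strategies to be
deterministic. The lower bound on the cost of a step extends to randomized ones
by fixing the random bits.

Let $P_n$ be the number of comparisons in the first partitioning step and
$C_n$ the number in the whole sort. Given the classes of all elements, each
group is still in uniformly random order. Adding up the costs of all calls
therefore gives
\begin{equation}\label{eq:calls}
  \E(C_n)=\sum_{k=2}^n d_{n,k}\,\E(P_k),
\end{equation}
where $d_{n,k}$ is the average number of calls on subarrays of length $k$, and
$d_{n,n}=1$. In every call the pivots have a uniformly random pair of ranks,
whatever the strategy. Hence \emph{the numbers $d_{n,k}$ are the same for all
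dual-pivot algorithms}.

Call a first comparison \emph{wrong} if it pairs a small element with $q$ or a
large element with~$p$. An element costs two comparisons if it is medium or its
first comparison is wrong, and one otherwise. Following~\cite{AD}, we call the
average number of wrong first comparisons in a step the \emph{additional cost
term}, $\ACT$. An element is medium with probability $1/3$, so
\begin{equation}\label{eq:act}
  \E(P_n)=1+\tfrac43(n-2)+\ACT.
\end{equation}

The order in which elements are inspected does not affect the $\ACT$. Indeed,
fix $a_1$ and $a_2$. All assignments of $s$ small, $m$ medium, and $\ell$ large
classes to the positions $3,\ldots,n$ are equally likely. An assignment
determines the sequence of classes that the strategy encounters, and it can be
recovered from this sequence by replaying the strategy. So all sequences with
these class counts are equally likely too, just as in a left-to-right scan.
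Since the sequence determines the pivot choices and the cost, we may assume that
strategies inspect $a_3,a_4,\ldots,a_n$ in this order.

\section{From Partitioning Cost to Sorting Cost}\label{sec:transfer}

Let $Q_n$ be the average comparison count of classical quicksort. It tells us
all we need to know about the numbers $d_{n,k}$.

\begin{lemma}\label{lem:classical}
For $n\ge2$ we have
\[
  \sum_{k=2}^n d_{n,k}\bigl(1+\tfrac53(k-2)\bigr)=Q_n=2n\ln n+O(n),
\]
and $d_{n,k}\le 2(n+1)/((k+1)(k+2))$ for $2\le k<n$.
\end{lemma}

\begin{proof}
Run classical quicksort with the first element of each subarray as the pivot,
keeping the input order within both parts. It splits the input at $a_1$. The
part that contains $a_2$ begins with $a_2$, so it is split at $a_2$. It then
remains to sort the small, the medium, and the large elements. Thus classical
quicksort is a dual-pivot algorithm with the strategy \emph{``compare with
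$a_1$ first''}, and each of its dual-pivot calls is also a classical call.

An element $a_i$, $i\ge3$, is compared with $a_2$ unless $a_1$ is the median of
$a_1,a_2,a_i$, hence with probability $2/3$. For this strategy
$\E(P_k)=1+\frac53(k-2)$, and \eqref{eq:calls} gives the first equality.

Next we count the classical calls of length $k$, for $2\le k<n$. Every subarray
consists of consecutive values. Let $I$ be an interval of $k$ values, and let
$x$ be its first element in the input. The elements of $I$ stay together until
$x$ becomes the pivot. A value adjacent to $I$ can be separated from $I$ before
this moment only by becoming a pivot itself, which happens if and only if it
precedes $x$ in the input. So $I$ occurs as a subarray if and only if the values
adjacent to $I$ precede all elements of $I$. There are $n-k-1$ intervals with
two adjacent values and two intervals with one. The average number of classical
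calls of length $k$ is therefore
\[
  b_{n,k}=\frac{2(n-k-1)}{(k+1)(k+2)}+\frac{2}{k+1}
         =\frac{2(n+1)}{(k+1)(k+2)}.
\]
It follows that $d_{n,k}\le b_{n,k}$, and that
$Q_n=n-1+\sum_{k=2}^{n-1}(k-1)\,b_{n,k}=2n\ln n+O(n)$.
\end{proof}

\begin{theorem}\label{thm:transfer}
If a dual-pivot algorithm has $\E(P_n)=an+O(n^{1-\varepsilon})$ for constants
$a$ and $0<\varepsilon\le1$, then $\E(C_n)=\frac65a\,n\ln n+O(n)$.
\end{theorem}

\begin{proof}
For some constant $K$ we can write
$\E(P_k)=\frac35a\bigl(1+\frac53(k-2)\bigr)+e_k$ with
$|e_k|\le Kk^{1-\varepsilon}$. By \eqref{eq:calls} and
Lemma~\ref{lem:classical},
\[
  \bigl|\E(C_n)-\tfrac35a\,Q_n\bigr|
  \le\sum_{k=2}^n d_{n,k}|e_k|
  \le Kn^{1-\varepsilon}+2K(n+1)\sum_{k\ge2}k^{-1-\varepsilon}=O(n).
  \qedhere
\]
\end{proof}

In particular, by \eqref{eq:act}, an additional cost term of $n/6+O(n^{2/3})$
gives $a=3/2$ and sorting cost $1.8n\ln n+O(n)$.

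\section{The Optimal Informed Strategy}\label{sec:optimal}

The next lemma is the source of the constant $1/6$.

\begin{lemma}\label{lem:half}
Fix $r\ge0$ of the positions $3,\ldots,n$. Let $S$, $M$, and $L$ be the numbers
of small, medium, and large elements in these positions. Then $\min(S,L)$ has
the same distribution as $\lfloor S/2\rfloor$, and
\[
  \frac r6-\frac12\le\E(\min(S,L))\le\frac r6.
\]
\end{lemma}

\begin{proof}
Among the $r$ elements and the two pivots, the pivots have a uniformly random
pair of ranks. So $(S,M,L)$ is uniform on the triples $(x,y,z)$ of nonnegative
integers with sum~$r$, and $\E(S)=r/3$ by symmetry. For each integer $j\ge0$,
the map
\[
  (x,y,z)\longmapsto(x+j,\;y,\;z-j)
\]
is a bijection from the triples with $\min(x,z)\ge j$ to the triples with
$x\ge2j$. Hence $\Pr(\min(S,L)\ge j)=\Pr(\lfloor S/2\rfloor\ge j)$. The bounds
follow from $(S-1)/2\le\lfloor S/2\rfloor\le S/2$.
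\end{proof}

Consider the informed strategy $\cO$ of~\cite{AD}: \emph{Start with $p$ if the
unclassified elements, the current one included, contain more small than large
ones; otherwise start with $q$.} We write $H_n=1+\frac12+\cdots+\frac1n$.

\begin{theorem}\label{thm:lower}
For every $n\ge2$, strategy $\cO$ minimizes both the $\ACT$ and $\E(C_n)$ among
all strategies, informed or not. It satisfies
\begin{equation}\label{eq:O}
  \frac{n-2}6-\frac{H_n}2\le\ACT_{\cO}\le\frac{n-2}6
\end{equation}
and $\E(C_n^{\cO})=1.8n\ln n+O(n)$. Thus every dual-pivot algorithm makes at
least $1.8n\ln n-O(n)$ comparisons on average, with one implied constant for
all algorithms.
\end{theorem}

\begin{proof}
Take any strategy, and consider the moment when $r$ elements are unclassified,
$1\le r\le n-2$. These are the elements in the last $r$ positions. Let $S$ of
them be small and $L$ large. Condition on $a_1$, $a_2$, and the classes found so
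far. This fixes $S$, $L$, and the choice of the pivot, and it leaves the
remaining classes in uniformly random order. The next first comparison is
therefore wrong with probability $S/r$ if it uses $q$, and $L/r$ if it uses $p$.
Both values are at least $\min(S,L)/r$, and $\cO$ attains this minimum.

The distribution of $(S,L)$ does not depend on the strategy. By
Lemma~\ref{lem:half}, the average of $\min(S,L)/r$ lies between
$\frac16-\frac1{2r}$ and $\frac16$. Summing over $r$ shows that $\cO$ minimizes
the $\ACT$ and proves \eqref{eq:O}. By \eqref{eq:act} and \eqref{eq:calls} it
also minimizes $\E(C_n)$, whose value is given by Theorem~\ref{thm:transfer}.
\end{proof}

A simpler informed strategy $\cI$ is also studied in~\cite{AD}: \emph{Start
with $p$ throughout if $s>\ell$, and with $q$ throughout otherwise.} It makes
exactly $\min(s,\ell)$ wrong first comparisons. Lemma~\ref{lem:half} with
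$r=n-2$ gives $\ACT_{\cI}=n/6+O(1)$, so its sorting cost is $1.8n\ln n+O(n)$ as
well.

\section{Two Algorithms That Attain the Bound}\label{sec:algorithms}

An actual algorithm can look only at elements it has classified. The
\emph{majority rule of order $r$} starts with $p$ if $a_3,\ldots,a_{r+2}$
contain more small than large elements, and with $q$ otherwise.

\begin{lemma}\label{lem:majority}
Let $r\ge0$ and $r+2<i\le n$. Under the majority rule of order $r$, the first
comparison of $a_i$ is wrong with probability at most
$\frac16+\frac1{2(r+3)}$.
\end{lemma}

\begin{proof}
Let $a_3,\ldots,a_{r+2}$ contain $S$ small and $L$ large elements, and condition
on the relative order of $a_1,\ldots,a_{r+2}$. These elements define $r+3$ gaps,
and $a_i$ is equally likely to fall into each of them. Exactly $S+1$ gaps lie
below $p$, and $L+1$ lie above $q$. So the rule is wrong with probability
$(\min(S,L)+1)/(r+3)$. By Lemma~\ref{lem:half}, the average of this value is at
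most $(r/6+1)/(r+3)=\frac16+\frac1{2(r+3)}$.
\end{proof}

The two algorithms of~\cite{AD} differ only in how often they update the
majority. The counting strategy $\cC$ is: \emph{After $r$ classifications, use
the majority rule of order $r$.} The sampling strategy $\cSP$ is:
\emph{Classify the first $t=\min(\lceil n^{2/3}\rceil,n-2)$ elements in any
way, and use the majority rule of order $t$ for all others.}

\begin{theorem}\label{thm:upper}
Dual-pivot quicksort with strategy $\cC$ or $\cSP$ makes $1.8n\ln n+O(n)$
comparisons on average. Moreover, $0\le\ACT_{\cC}-\ACT_{\cO}\le H_n$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:majority} gives
\begin{align*}
  \ACT_{\cC}&\le\sum_{r=0}^{n-3}\Bigl(\frac16+\frac1{2(r+3)}\Bigr)
     \le\frac{n-2}6+\frac{H_n}2,\\
  \ACT_{\cSP}&\le t+(n-2-t)\Bigl(\frac16+\frac1{2(t+3)}\Bigr)
     \le\frac n6+O(n^{2/3}).
\end{align*}
By Theorem~\ref{thm:lower}, both terms are at least
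$\ACT_{\cO}\ge(n-2)/6-H_n/2$. This proves the second claim and shows that both
terms equal $n/6+O(n^{2/3})$. The first claim follows from \eqref{eq:act} and
Theorem~\ref{thm:transfer}.
\end{proof}

The proof is now complete.

\paragraph{Remark.}
For strategies that are not informed, the factor $9/10$ holds without an error
term. In the proof of Lemma~\ref{lem:majority}, the relative order of
$a_1,\ldots,a_{r+2}$ determines the choice of any such strategy for $a_{r+3}$.
Its probability of being wrong is thus at least that of the majority rule, which
recovers the optimality of $\cC$ from~\cite{ADHKP2}. By Lemma~\ref{lem:half},
this probability is at least $(r/6+1/2)/(r+3)=1/6$. Hence
$\E(P_k)\ge1+\frac32(k-2)\ge\frac9{10}\bigl(1+\frac53(k-2)\bigr)$, and
\eqref{eq:calls} and Lemma~\ref{lem:classical} give
$\E(C_n)\ge\frac9{10}Q_n$ for every $n$.

\section{Conclusion and Open Questions}\label{sec:conclusion}

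The optimal comparison count of dual-pivot quicksort follows from two
elementary facts. Classical quicksort is a dual-pivot algorithm, and the rarer
of the two outer classes holds about a sixth of the elements on average. We have
not tried to determine the linear term, for which we refer
to~\cite{ADHKP1,ADHKP2}.

The bijection in Lemma~\ref{lem:half} is specific to two pivots. With three
pivots the optimal classification costs asymptotically $133/72$ comparisons per
element (see~\cite{HIKLN}). It would be interesting to find an equally short
explanation of this constant and of its analogues for more pivots.

\end{document}
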